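# Filtering on unstructured meshes: The critical support size for superconvergence

Claude

*Autonomous unpublished manuscript*

## Abstract

Smoothness-Increasing Accuracy-Conserving (SIAC) filters raise the order of a Discontinuous Galerkin (DG) solution of degree $k$ to $2k+1$, provided that the mesh is translation invariant. We determine what post-processing can achieve without this assumption, for the upwind scheme and the advection equation. The answer is governed by the length $\ell=h^{(2k+1)/(2k+2)}$. On general triangulations, no post-processor with support of size $O(h)$ improves the worst-case order $k+1/2$, even if it is nonlinear, knows the entire mesh, and amplifies perturbations by a power of $1/h$. On the other hand, we construct a calibrated filter that attains order $2k+1$ in the maximum norm on every quasi-uniform simplicial mesh, in every dimension. Its support has size $O(h^{1/2})$ in general and $O(\ell)$ under a transversality condition, and the latter size is optimal for stable filters. For filters that see only the nearby mesh, we find the optimal error as a function of the support size. With the classical regularity their best order is $\frac23(2k+1)$. Finally, a filter of size $\ell$ applied inside the flux gives order $2k+1$ for nonlinear symmetrizable systems on all quasi-uniform simplicial meshes.

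# 1 Introduction

This paper studies whether the superconvergence of Discontinuous Galerkin (DG) methods can be extracted on *unstructured* meshes. For linear hyperbolic equations, the DG error has order $2k+1$ in a negative norm on any quasi-uniform mesh, while its guaranteed $L^2$ order is only $k+1/2$ [7, 13]. Building on Bramble and Schatz [3] and Mock and Lax [18], Cockburn, Luskin, Shu and Süli [7] converted the negative norm estimate into an $L^2$ estimate by convolution with a kernel of size $O(h)$. This post-processor is now called the SIAC filter. Its analysis requires a translation invariant mesh.

Applications such as flow visualization need filters that are inexpensive and that work on the meshes used in practice. Docampo Sánchez, Ryan, Mirzargar and Kirby [8] addressed the cost by introducing SIAC line filters, again with a theory for uniform meshes. Unstructured triangulations were studied computationally in [17]. Li, Ryan, Kirby and Vuik [15] investigated the kernel scaling, and identified nonuniform meshes as the main obstacle in the subject. To our knowledge, the best estimate available on general meshes comes from widening the kernel [7, 15]. For solutions with $2k+2$ derivatives it gives order $\frac23(2k+1)$. It was not known whether this loss comes from the proof, from the kernel, or from the DG solution itself.

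We show that it comes from the DG solution, and we identify what is needed to remove it. No compact post-processor gains any order in the worst case (Theorem 4.1). The wide kernel estimate is optimal among all stable post-processors that use only local mesh information (Theorem 4.2). The full order is recovered by a filter that is *calibrated* with a fixed number of DG solves (Theorem 3.1). On transversal meshes the transition is abrupt: the optimal error drops from $h^{k+1/2}$ to $h^{2k+1}$ as the support grows from $c\ell$ to $C\ell$. The same length yields a scheme of order $2k+1$ for nonlinear systems (Theorem 5.1), where earlier SIAC estimates such as [16] needed uniform meshes.

Several ingredients have a history. On uniform grids, $\ell$ is the classical smearing width of a dissipative scheme of order $2k+1$ [4]. Localization at scale $h^{1/2}$ by weighted energy estimates appears in [12, 6, 5]. Our counterexamples use meshes of the kind introduced by Peterson [19] and Richter [21] to show that the unfiltered order $k+1/2$ is sharp for low degrees. The calibrated filter is a moving least squares fit [14]. Its basis is analogous to the corrected polynomials of homogenization [1] and to the discrete solutions with polynomial data used in [2].

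Section 2 reviews the scheme and defines the class of post-processors. The calibrated filter is constructed in Section 3 and the lower bounds are proved in Section 4. Section 5 treats nonlinear systems, Section 6 discusses cost, and Section 7 concludes. A perturbation argument is completed in the appendix.

# 2 Background

We fix a degree $k\ge1$, an integer $s\ge k+2$ and a final time $T>0$. The mesh size $h$ is always sufficiently small, and the constants $c,C>0$ do not depend on it. We write $\|\cdot\|_D$ for the norm of $L^2(D)$ and omit $D$ when it is the whole domain. We set

$$\ell=h^{\frac{2k+1}{2k+2}},\qquad\text{so that}\qquad \ell^{k+1}=h^{k+1/2},\qquad (h/\ell)^{k+1}=h^{1/2}.$$

## 2.1 The DG Scheme and its Error Estimates

Let $\Omega=\mathbb R^d/\mathbb Z^d$ and let $\beta$ be a constant unit vector. The model problem is

$$u_t+\beta\cdot\nabla u=0\quad\text{in }\Omega\times[0,T].\tag{1}$$

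**Definition 2.1.** A conforming simplicial mesh of size $h$ is *$\sigma$-regular* if each element has diameter at most $h/\sigma$ and contains a ball of radius $\sigma h$. A face with unit normal $n$ is *transversal* if $|\beta\cdot n|\ge\sigma$. A $\sigma$-regular mesh is *$\sigma$-transversal* if any two elements sharing a face can be joined by a chain of at most $1/\sigma$ elements that crosses only transversal faces.

Thus a transversal mesh may contain faces parallel to the flow, but no long walls of such faces.

Let $V_h$ be the space of piecewise polynomials of degree at most $k$, and let $P$ be the $L^2$ projection onto it. On a face $F$, let $v^-$ and $v^+$ be the upwind and downwind traces, and put $[v]=v^+-v^-$. The upwind DG scheme is $\partial_tu_h+\mathcal Lu_h=0$ with $u_h(0)=Pu(0)$, where

$$(\mathcal Lv,w)=\mathcal B(v,w)=\sum_K(\beta\cdot\nabla v,w)_K+\sum_F\int_F|\beta\cdot n|\,[v]\,w^+ .$$

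Every DG solution $v$ satisfies

$$\frac{d}{dt}\|v\|^2=-\sum_F\int_F|\beta\cdot n|\,[v]^2.\tag{2}$$

We label solutions by their final value. Given $f$, let $Qf$ be the DG approximation at time $T$ of the solution of (1) with $u(T)=f$. The operator $Q$ is linear and preserves constants.

**Theorem 2.1** ([7], see also [13]). *On every $\sigma$-regular mesh, uniformly for bounded $T$,*

$$\|f-Qf\|\le Ch^{k+1/2}\|f\|_{H^{k+1}},\qquad \|f-Qf\|_{H^{-k-1}}\le Ch^{2k+1}\|f\|_{H^{k+1}}.\tag{3}$$

## 2.2 SIAC Filters and General Post-Processors

Let $\mathcal K$ be a smooth kernel supported in the unit ball that reproduces polynomials of degree less than $s$. Put $\mathcal K_H=H^{-d}\mathcal K(\cdot/H)$ for $H\le1$. Its Fourier transform is bounded by $CH^{-k-1}(1+|\xi|)^{-k-1}$. Taylor's theorem and (3) therefore give the known wide kernel estimate

$$\|f-\mathcal K_H\star Qf\|\le C\left(H^s+h^{2k+1}H^{-k-1}\right)\|f\|_{C^s}.\tag{4}$$

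The two terms balance at $H_s=h^{(2k+1)/(s+k+1)}$. To ask whether (4) can be improved, we admit a much larger class of filters.

**Definition 2.2.** A *post-processor* assigns to each mesh $\mathcal T$ a map $\Phi_{\mathcal T}:V_h\to L^2(\Omega)$, possibly nonlinear. It has *width $H$ and amplification $\Lambda$* if, for all $v,w\in V_h$ and all measurable sets $D$,

$$\|\Phi_{\mathcal T}v-\Phi_{\mathcal T}w\|_D\le\Lambda\|v-w\|_{D^H},\tag{5}$$

where $D^H$ is the $H$-neighbourhood of $D$. It is *mesh-local* if also

$$\|\Phi_{\mathcal T}v-\Phi_{\mathcal T'}w\|_D\le\Lambda\|v-w\|_{D^H}$$

whenever $\mathcal T$ and $\mathcal T'$ have the same elements meeting $D^H$.

By Minkowski's inequality, convolution with any measure of total variation $\Lambda$ supported in $\{|x|\le H\}$ is mesh-local. This covers tensor product SIAC filters and the line filters of [8], with any rotation and scaling. A general post-processor may depend in any way on the whole mesh, on $\beta$ and on $T$.

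# 3 Calibrated SIAC Filters

We first estimate how far the scheme spreads information away from the characteristics. This distance will determine the support of the filter.

## 3.1 Controlling the jumps through dissipation

For $v\in V_h$, let $v_K$ be the polynomial that agrees with $v$ on $K$. For a face $F=K\cap K'$ put

$$j_F(v)=\|v_K-v_{K'}\|_{K\cup K'}.$$

This measures the jumps of $v$ and of all its derivatives. We denote elementwise derivatives of order $i$ by $\nabla_h^i$.

**Lemma 3.1.** *Let $U$ be an open box with sides between $r$ and $4r$, where $r\ge h$. For each $v\in V_h$ there is $p\in\mathbb P^k$ such that*

$$\sum_{i=0}^kr^{2i}\|\nabla_h^i(v-p)\|_U^2\le C(r/h)^{2k+2}\sum_{F\cap U\ne\emptyset}j_F(v)^2.$$

*Proof.* Take a smooth partition of unity $\{\varphi_m\}$ on $U$ with bounded overlap and $|\nabla^i\varphi_m|\le Ch^{-i}$. Let $\varphi_m$ be supported within distance $Ch$ of a point $z_m\in U$ that is interior to an element $K_m$. Put $\tilde v=\sum_m\varphi_mv_{K_m}$.

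For almost every $x\in K\cap U$ in the support of $\varphi_m$, the segment from $x$ to $z_m$ lies in $U$, crosses boundedly many faces and avoids their boundaries. Hence $v_{K_m}-v_K$ is a sum of boundedly many polynomial differences across nearby faces that meet $U$. By equivalence of norms on polynomials,

$$h^{2i}\|\nabla_h^i(\tilde v-v)\|_U^2\le C\sum_{F\cap U\neq\emptyset}j_F(v)^2,\qquad 0\le i\le k+1.$$

Since $\nabla_h^{k+1}v=0$, the Bramble–Hilbert lemma applied to $\tilde v$ gives the result. □

The dissipation (2) sees only the jumps of the values. Over a time interval of length $h$, transport lets it see the derivatives as well.

**Lemma 3.2.** *Let $v$ be a DG solution, $F=K\cap K'$ a transversal face, and $I\ni t$ a time interval of length $h$. Then*

$$j_F(v(t))^2\le C\int_I\int_{\partial K\cup\partial K'}|\beta\cdot n|\,[v]^2.\tag{6}$$

*Consequently, if $\|v(t)\|^2\le m\sum_{F\ \mathrm{transversal}}j_F(v(t))^2$ for all $t$, then*

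$$\|v(T)\|\le e^{-c/(mh)}\|v(0)\|.\tag{7}$$

*Proof.* By the scheme and the inverse trace inequality, the polynomial $\lambda_K=\partial_tv_K+\beta\cdot\nabla v_K$ satisfies

$$\|\lambda_K\|_K^2\le Ch^{-1}\int_{\partial K}|\beta\cdot n|[v]^2.$$

Put $q=v_K-v_{K'}$. For $x\in F$ and $\tau\in I$,

$$q(x-(\tau-t)\beta,t)=q(x,\tau)-\int_t^\tau(\lambda_K-\lambda_{K'})(x-(\tau-\tau')\beta,\tau')\,d\tau'.$$

Square this identity and integrate over $F\times I$ with weight $|\beta\cdot n|$. The left side becomes the integral of $q(\cdot,t)^2$ over a prism that contains a ball of radius $ch$ and lies within $Ch$ of $F$. It is therefore at least $c\,j_F(v(t))^2$. The right side is at most

$$2\int_I\int_F|\beta\cdot n|[v]^2+Ch\int_I\left(\|\lambda_K\|_K^2+\|\lambda_{K'}\|_{K'}^2\right).$$

This proves (6). Under the additional hypothesis, (2) and (6) give $\|v(t)\|^2\le Cm\left(\|v(t)\|^2-\|v(t+h)\|^2\right)$. Iteration gives (7). □

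**Lemma 3.3.** *Let $\rho=h^{1/2}$ on a $\sigma$-regular mesh, or $\rho=\ell$ on a $\sigma$-transversal mesh. For a set $D$ put $\omega_0(x,t)=\exp\left(-\operatorname{dist}(x+(T-t)\beta,D)/\rho\right)$. If $v(t)\in V_h$ and $\partial_tv+\mathcal Lv=g$, then*

$$\|v(T)\|_D\le C\|\omega_0v(0)\|+C\int_0^T\|\omega_0g\|\,dt.$$

*In particular, $\|Qf\|_D\le C\|e^{-\operatorname{dist}(\cdot,D)/\rho}f\|$.*

*Proof.* By Duhamel's principle we may take $g=0$. Mollify $\log\omega_0$ in space at scale $\rho$. This gives a weight $\omega$ comparable to $\omega_0$, with $\omega_t+\beta\cdot\nabla\omega=0$ and $|\nabla^i(\omega^2)|\le C\rho^{-i}\omega^2$. It varies by a bounded factor over distances and times $O(\rho)$.

Let $\mathcal D=\sum_F\int_F|\beta\cdot n|\omega^2[v]^2$. Testing the scheme with $P(\omega^2v)$ gives

$$\frac12\frac d{dt}\|\omega v\|^2+\frac12\mathcal D=\mathcal B\left(v,(I-P)(\omega^2v)\right).$$

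The volume term on the right vanishes because $\beta\cdot\nabla_hv\in V_h$. For the face term use $\|(I-P)\phi\|_{\partial K}\le Ch^{k+1/2}\|\nabla^{k+1}\phi\|_K$, the Leibniz rule and Young's inequality. We obtain

$$\frac d{dt}\|\omega v\|^2+\frac12\mathcal D\le Ch^{2k+1}\sum_{i=0}^k\rho^{2i-2k-2}\|\omega\nabla_h^iv\|^2.\tag{8}$$

By inverse inequalities, the right side is at most $Ch\rho^{-2}\|\omega v\|^2$. This settles the case $\rho=h^{1/2}$, and also the case $\rho=\ell$ for times $t\le h$.

Now let $\rho=\ell$, so that the right side of (8) equals $C\sum_i\ell^{2i}\|\omega\nabla_h^iv\|^2$. Tile $\Omega$ by boxes as in Lemma 3.1 with $r=\eta\ell$, where $\eta\in(0,1)$ is a constant. On each box apply that lemma and the inverse inequality for $p$. The right side of (8) is then at most

$$C\eta^{-2k}\|\omega v\|^2+C\eta^2h^{-1}\mathcal J,\qquad \mathcal J=\sum_F\Big(\max_F\omega^2\Big)j_F(v)^2,$$

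with $C$ independent of $\eta$. Here we used $(\ell/h)^{2k+2}=h^{-1}$.

The chain condition bounds each $j_F$ by those of boundedly many nearby transversal faces. For $t\ge h$, cover $[0,t]$ by subintervals of length $h$ with overlap at most two. Then (6) gives $\int_0^t\mathcal J\le Ch\int_0^t\mathcal D$. For small $\eta$ this term is absorbed after integrating (8), and Gronwall's inequality applies.

The last assertion follows from $\|\omega Pf\|\le C\|\omega f\|$. □

## 3.2 Recovering superconvergence through calibration

A standard SIAC kernel reproduces polynomials. We ask instead that the filter recover a model solution *from its DG approximation*. For $z\in\Omega$ and multi-indices $|\alpha|<s$, define the periodic monomials

$$p_\alpha(x)=\prod_{i=1}^d\left(\frac{\sin2\pi(x_i-z_i)}{2\pi H}\right)^{\alpha_i}.$$

Fix a smooth nonzero function $\varphi\ge0$ supported in the unit ball, and put

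$$\|v\|_z^2=H^{-d}\int\varphi\left(\frac{x-z}H\right)v(x)^2\,dx.$$

**Definition 3.1** (*Calibrated filter*). For $v\in V_h$, let the coefficients $c_\alpha$ minimize $\|v-\sum_{|\alpha|<s}c_\alpha Qp_\alpha\|_z$. The filtered value is $(\Phi^{\rm cal}v)(z)=c_0$.

**Theorem 3.1.** *Let $d\ge1$, let $\rho$ be as in Lemma 3.3, and let $H=C_0\rho$ with $C_0=C_0(d,k,s,\sigma,T)$ sufficiently large. Then $\Phi^{\rm cal}$ is a well defined linear post-processor of width $H$ and bounded amplification. Its output is $C^\infty$, and*

$$\|u(T)-\Phi^{\rm cal}u_h(T)\|_{L^\infty(\Omega)}\le C\rho^s\|u(0)\|_{C^s}.$$

*In particular, the error is $O(h^{2k+1})$ in each of the following cases:*

1. *the mesh is $\sigma$-transversal, $H=C_0\ell$ and $s=2k+2$;*
2. *the mesh is any $\sigma$-regular mesh, $H=C_0h^{1/2}$ and $s=4k+2$.*

*Proof.* Let $\chi$ be a smooth cutoff at scale $H$, equal to one on the ball $B_{2H}(z)$ and supported in $B_{3H}(z)$. Since $\|\chi p_\alpha\|_{H^{k+1}}\le CH^{d/2-k-1}$, estimate (3) gives

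$$\|Q(\chi p_\alpha)-p_\alpha\|_z\le C(\ell/H)^{k+1}.$$

Since $|p_\alpha(x)|\le(\operatorname{dist}(x,z)/H)^{|\alpha|}$, Lemma 3.3 with $D=B_H(z)$ gives

$$\|Q((1-\chi)p_\alpha)\|_z^2\le C\int_{|y|>2}e^{-2C_0(|y|-1)}|y|^{2s}\,dy\le Ce^{-C_0}.$$

These constants do not depend on $C_0\ge1$, and $\ell\le\rho$. Hence $\|Qp_\alpha-p_\alpha\|_z$ is as small as we wish for large $C_0$.

As $H\to0$, the Gram matrix of the $p_\alpha$ tends to that of the ordinary monomials with weight $\varphi$. We can therefore fix $C_0$ so that the Gram matrix of the $Qp_\alpha$ is uniformly positive definite. The minimizer is then unique and linear in $v$, and

$$|(\Phi^{\rm cal}v)(z)|\le C\|v\|_z.\tag{9}$$

Squaring (9) and integrating over $z\in D$ proves (5). The coefficients of the normal equations are smooth in $z$, so the output is smooth.

Let $f=u(T)$. Taylor's theorem in the local coordinates $\sin2\pi(x_i-z_i)$ gives

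$$f=\sum_{|\alpha|<s}a_\alpha p_\alpha+R,\qquad a_0=f(z),\qquad |R(x)|\le C\|f\|_{C^s}\operatorname{dist}(x,z)^s\quad\text{on }\Omega.$$

The fit is exact on the span of the $Qp_\alpha$. By (9) and Lemma 3.3,

$$|(\Phi^{\rm cal}Qf)(z)-f(z)|\le C\|QR\|_z\le CH^s\|f\|_{C^s}.\qquad\square$$

# 4 The Limits of Post-Processing

We now show that both the enlarged support and the nonlocal mesh information are necessary. Throughout this section $d=2$, the coordinates are $(x,y)$, $\beta=(1,0)$, and $1/h$ is an integer.

**Definition 4.1** (*Staggered meshes*). Given numbers $\theta_{n,j}\in(0,1)$, take as vertices the grid points $(nh,jh)$ and the points $\left((n+\frac12)h,(j+\theta_{n,j})h\right)$. Join each point of the second kind to the four corners of its grid square, and include the vertical lines $x\in\frac h2\mathbb Z$. The set $nh<x<(n+1)h$ is the $n$-th *column* of this triangulation.

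If the $\theta_{n,j}$ stay in a compact subset of $(0,1)$, then the mesh is $\sigma$-regular and all its edges are transversal, for some fixed $\sigma$.

Let $\mathcal G$ be the space of real trigonometric polynomials in $y$ of degree at most $k+1$, with the $C^s$ norm. Its elements are steady solutions of (1).

**Lemma 4.1.** *Let $D_i$ be disjoint sets and let $\psi_i\in\mathcal G$ have norm at most $1/2$. If $\Phi$ satisfies (5), then*

$$\sup_{g\in\mathcal G,\ \|g\|_{C^s}\le1}\|g-\Phi Qg\|\ge c\left[\Big(\sum_i\|\psi_i\|_{D_i}^2\Big)^{1/2}-\Lambda\Big(\sum_i\|Q\psi_i\|_{D_i^H}^2\Big)^{1/2}\right].$$

*Proof.* Put $e(g)=g-\Phi Qg$. By (5),

$$\|\psi_i\|_{D_i}\le\|e(g)\|_{D_i}+\|e(g+\psi_i)\|_{D_i}+\Lambda\|Q\psi_i\|_{D_i^H}.$$

Take the Euclidean norm in $i$ and the root mean square over $g$ in the ball of radius $1/2$. This ball and its translates by the $\psi_i$ lie in the unit ball. Hence the means of $\|e(g)\|_{D_i}^2$ and $\|e(g+\psi_i)\|_{D_i}^2$ are at most $2^{\dim\mathcal G}$ times the mean of $\|e(\cdot)\|_{D_i}^2$ over the unit ball. Summing over the disjoint sets $D_i$ proves the claim. □

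## 4.1 Losing information on a Peterson mesh

In the first example, the scheme on a mesh of size $h$ collapses to a piecewise polynomial on much wider strips.

**Theorem 4.1.** *There is $\sigma>0$ such that the following holds for every $b\ge0$. There are $c_1,c>0$ and $\sigma$-regular triangulations on which every post-processor with*

$$H\le c_1\ell\,|\log h|^{-1/(2k+2)},\qquad \Lambda\le h^{-b}$$

*satisfies*

$$\sup_{g\in\mathcal G,\ \|g\|_{C^s}\le1}\|g-\Phi Qg\|\ge c\,h^{k+1/2}|\log h|^{-1/2}.$$

*Proof.* Put $L=3c_1\ell|\log h|^{-1/(2k+2)}$, so that $h\ll L\ll1$. Take the staggered mesh with $\theta_{n,j}=1/2$. Cut it along lines $y\in h\mathbb Z$ into strips $\Sigma_i$ of widths $L_i\in[L,2L]$. Each cut bisects two triangles per column, so the result is conforming and regular. No flux crosses the cuts, and all edges inside a strip are transversal.

Let $\Pi_i$ be the $L^2(\Sigma_i)$ projection onto $\mathbb P^k(y)$, the polynomials of degree at most $k$ in $y$ alone. Such a polynomial $p$, extended by zero, satisfies $\mathcal B(p,\cdot)=\mathcal B(\cdot,p)=0$. Thus, for data $g\in\mathcal G$, the function $v=\mathbf 1_{\Sigma_i}(u_h-\Pi_ig)$ is a DG solution that stays orthogonal to $\mathbb P^k(y)$. It is $h$-periodic in $x$.

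Apply Lemma 3.1 on a box $U\subset\Sigma_i$ of length $2L_i$ and height $L_i$, and let $p$ be the resulting polynomial. By periodicity of $v$, the difference $p(x+L_i,y)-p(x,y)$ has norm at most $2\|v-p\|_U$ on the left half of $U$. The kernel of this difference operator on $\mathbb P^k$ is $\mathbb P^k(y)$. By scaling, $p$ is therefore within $C\|v-p\|_U$ of $\mathbb P^k(y)$ in $L^2(U)$. Orthogonality and periodicity now give

$$\|v\|^2\le C(L/h)^{2k+2}\sum_{F\ \mathrm{transversal}}j_F(v)^2.$$

By (7), if $c_1$ is small enough,

$$\|Qg-\Pi_ig\|_{\Sigma_i}\le e^{-c(\ell/L)^{2k+2}}\|g\|_{\Sigma_i}\le h^{b+k+1}\|g\|_{\Sigma_i}.\tag{10}$$

Let $y=y_i$ be the centre line of $\Sigma_i$, and let $D_i$ be its middle third. Then $D_i^H\subset\Sigma_i$. The functions $\pi(\sin2\pi(y-y_i))$, with $\pi(\cdot)$ a polynomial of degree at most $k+1$, form a subspace of $\mathcal G$ of dimension $k+2$. It contains some $\psi_i$ of norm $1/2$ with $\Pi_i\psi_i=0$. The coefficient vector of the corresponding polynomial has length at least $c$, so scaling gives

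$$\|\psi_i\|_{D_i}\ge cL^{k+1}|D_i|^{1/2}.$$

By (10), Lemma 4.1 gives the lower bound $cL^{k+1}-Ch^{k+1}$, which proves the theorem. □

## 4.2 The optimal accuracy for a given support size

To obtain sharp bounds without characteristic edges, we slightly perturb a uniform mesh. Fix $a>0$ and an interval $I\subset(0,\min(T,1))$ whose distance from $\{0,T\}+\mathbb Z$ exceeds $5a$. Errors will be observed in $O=\{|x-T|<a\}$.

Let $\phi(t)=\cos\left(t-\frac{(k+1)\pi}2\right)$, so that $\phi^{(k+1)}=\cos$. For $\nu\in2\pi\mathbb N$, let $\mathcal T^\epsilon$ be the staggered mesh with

$$\theta_{n,j}=\begin{cases}\theta_0+\epsilon\,\phi(\nu jh)&\text{if }nh\in I+\mathbb Z,\\ \theta_0&\text{otherwise,}\end{cases}$$

and let $Q^\epsilon$ be its solution operator. The mesh $\mathcal T^0$ is translation invariant and coincides with $\mathcal T^\epsilon$ near $O$.

**Lemma 4.2.** *There are $\theta_0\in(0,1)$ and $\epsilon_0>0$ with the following property. Let $0<\epsilon\le\epsilon_0$ and $\epsilon^{-2}\le\nu\le\epsilon/\ell$, and put $\delta=h^{2k+1}\nu^{k+1}$. For $g\in\mathcal G$ of norm at most one, $\|Q^0g-g\|\le Ch^{k+1}$, and on $O$*

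$$Q^\epsilon g-Q^0g=Eg+R_1g+R_2g,\qquad Eg=\gamma\epsilon\delta\cos(\nu y)\,g^{(k+1)}(y).\tag{11}$$

*Here $\gamma$ is a real number independent of $g$ with $c\le|\gamma|\le C$. The maps $R_1,R_2$ are linear and satisfy*

$$\|R_1g\|_{L^\infty(O)}\le C\epsilon^2\delta,\qquad\|R_2g\|_O\le Ch^{2k+1}.$$

*The constants do not depend on $\epsilon,\nu,h$.*

The proof is given in the appendix. The lemma says that a modulation of the mesh far upstream leaves a smooth error of wavelength $2\pi/\nu$.

Define the optimal worst-case error

$$\mathcal E(h,H)=\inf_\Phi\ \sup_{\mathcal T}\ \sup_{\|f\|_{C^s}\le1}\|f-\Phi_{\mathcal T}Q_{\mathcal T}f\|.$$

Here $\Phi$ ranges over post-processors of width $H$ and amplification $\Lambda$, and $\mathcal T$ ranges over $\sigma$-transversal triangulations of size $h$. Let $\mathcal E_{\rm loc}(h,H)$ be the same infimum over mesh-local post-processors.

**Theorem 4.2.** *Fix $\sigma$ sufficiently small and then $\Lambda$ sufficiently large. There are $c_0,C_0>0$ such that, uniformly for $0<H\le a/2$,*

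$$\mathcal E(h,H)\asymp\begin{cases}h^{k+1/2}&\text{if }H\le c_0\ell,\\ \ell^s&\text{if }H\ge C_0\ell,\end{cases}\tag{12}$$

*and*

$$\mathcal E_{\rm loc}(h,H)\asymp\begin{cases}h^{k+1/2}&\text{if }H\le\ell,\\ h^{2k+1}H^{-k-1}&\text{if }\ell\le H\le H_s,\\ h^{(2k+1)s/(s+k+1)}&\text{if }H\ge H_s.\end{cases}\tag{13}$$

*Proof.* The upper bounds are attained by the identity, by the calibrated filter, and by (4) with width $\min(H,H_s)$. For the lower bounds, $\epsilon$ will be a small constant depending on $\Lambda$.

*Narrow supports in (12).* Choose $\nu\in[\epsilon/(2\ell),\epsilon/\ell]$, so that $\delta\asymp(\epsilon\ell)^{k+1}$. Let $H\le\epsilon^2\ell$. For the points $y_i=2\pi i/\nu$ in $[0,1)$ put

$$D_i=\{|x-T|<a/2,\ |y-y_i|<\epsilon^3/\nu\}.$$

The sets $D_i^H$ are disjoint and lie in $O$. Both families have total measure comparable to $\epsilon^3$. For a small fixed $c_2>0$ define

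$$g_i=c_2\sin^{k+1}2\pi(y-y_i),\qquad\psi_i=g_i-\gamma\epsilon\delta\,g_i^{(k+1)}(y_i).$$

On $D_i^H$ we have $|y-y_i|\le2\epsilon^3/\nu\le4\epsilon^2\ell$. Hence, on this set,

$$|g_i|\le C(\epsilon^2\ell)^{k+1}\le C\epsilon^2\delta,\qquad\left|Eg_i-\gamma\epsilon\delta\,g_i^{(k+1)}(y_i)\right|\le C\epsilon^2\delta.$$

It follows that $|\psi_i|\ge c\epsilon\delta$ on $D_i$. Since $Q^\epsilon$ preserves constants, (11) gives

$$|Q^\epsilon\psi_i|\le C\epsilon^2\delta+|Q^0g_i-g_i|+|R_2g_i|\quad\text{on }D_i^H.$$

Expand $g_i$ in a fixed basis of $\mathcal G$. The last two terms are then bounded, for all $i$, by a single function of $L^2(O)$ norm at most $Ch^{k+1}$. Lemma 4.1 yields

$$\mathcal E\ge c\,\epsilon^{5/2}\delta-C\Lambda\left(\epsilon^{7/2}\delta+h^{k+1}\right).$$

For small fixed $\epsilon$ and small $h$ this is at least a constant times $h^{k+1/2}$. We take $c_0=\epsilon^2$.

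*Wide supports in (12).* On $\mathcal T^0$, the DG solution $v$ with data $e^{i\xi y}$ satisfies $v(x,y+h)=e^{ih\xi}v(x,y)$. Its $(k+1)$-th difference in $y$ with step $h$ is thus $(e^{ih\xi}-1)^{k+1}v$. This difference annihilates $\mathbb P^k$, so Lemma 3.1 with $r=Ch$ gives

$$\|v\|^2\le C(h\xi)^{-2k-2}\sum_Fj_F(v)^2\qquad(0<h\xi\le1).$$

By (7), $\|v(T)\|\le e^{-c(\ell\xi)^{2k+2}}$. Take $\xi\in2\pi\mathbb N$ comparable to a large constant times $1/\ell$, and let $f=c\,\xi^{-s}\cos\xi y$. Then $\Lambda\|Q^0f\|\le\frac12\|f\|$. Comparing the data $f$ and $0$ through (5) gives $\mathcal E\ge\frac14\|f\|\ge c\ell^s$.

*Mesh-local post-processors.* Let $\bar H=\min(\max(H,\ell),H_s)$ and choose $\nu\in[\epsilon/(2\bar H),\epsilon/\bar H]$. Lemma 4.2 applies, and it suffices to bound $\mathcal E_{\rm loc}$ below by a constant times $\delta$.

Take $g\in\mathcal G$ of norm $1/2$ with $g^{(k+1)}$ a fixed nonzero multiple of $\cos2\pi y$. We compare the data $g$ on $\mathcal T^\epsilon$ with the data $g+\psi$ on $\mathcal T^0$. If $D^H\subset O$ and $\|\psi\|_{C^s}\le1/2$, mesh-locality and (11) give

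$$2\mathcal E_{\rm loc}\ge\|\psi\|_D-\Lambda\|Eg+R_1g+R_2g-Q^0\psi\|_{D^H}.\tag{14}$$

Note that $h^{2k+1}\le\epsilon^4\delta$, because $\nu\ge\epsilon^{-2}$.

If $H\le H_s$, then $H\le\epsilon/\nu$. Let $\psi$ be the constant $(Eg)(0)$, and let

$$D=\{|x-T|<a/2,\ |y|<\epsilon,\ \operatorname{dist}(\nu y,2\pi\mathbb Z)<\epsilon\}.$$

Both $D$ and $D^H$ have measure comparable to $\epsilon^2$, and $|Eg-\psi|\le C\epsilon^2\delta$ on $D^H$. The right side of (14) is at least $(c\epsilon^2-C\Lambda\epsilon^3)\delta$.

If $H>H_s$, then $\delta\nu^s\le1$. Take $\psi=Eg$, which has $C^s$ norm at most $C\epsilon$, and let $D=\{|x-T|<a/2\}$. By (3),

$$\|Q^0\psi-\psi\|\le C(\ell\nu)^{k+1}\epsilon\delta\le C\epsilon^2\delta.$$

The right side of (14) is at least $(c\epsilon-C\Lambda\epsilon^2)\delta$. In both cases a small fixed $\epsilon$ completes the proof. □

**Remark 4.1.** For $s=2k+2$, the optimal order is $\frac23(2k+1)$ with local mesh information and $2k+1$ with calibration. In particular, within the range of widths in the theorem, no choice of kernel, scaling or rotation improves the worst-case order of the wide kernel estimate.

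**Remark 4.2.** The meshes in this proof are obtained from a uniform mesh by moving vertices a distance at most $\epsilon h$. They are exactly uniform where the error is measured. Good mesh quality near the evaluation point therefore does not guarantee superconvergence.

# 5 Filtering Inside the Flux for Nonlinear Systems

Calibration uses linearity and known model solutions. Neither is needed if the filter may be applied during the computation. Consider

$$u_t+\sum_{i=1}^d\partial_if_i(u)=0\quad\text{in }\Omega\times[0,T],\tag{15}$$

with smooth fluxes on an open set of states. Assume that there is a smooth symmetric positive definite matrix $S(u)$ such that each $Sf_i'$ is symmetric. This includes all scalar laws and the compressible Euler equations away from vacuum.

Tile $\Omega$ by cubes of side $1/\lceil1/\ell\rceil$. Group the elements into patches according to the cube that contains their barycentre. For a polynomial $p$ of degree at most $2k+1$ on a patch $W$, approximation and inverse estimates give

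$$\|(I-P)p\|_{L^\infty(W)}\le C(h/\ell)^{k+1}\ell^{-d/2}\|p\|_W=Ch^{1/2}\ell^{-d/2}\|p\|_W.\tag{16}$$

For $v\in V_h$, let $Rv$ be, on each patch, the polynomial $p$ of degree at most $2k+1$ that minimizes $\|Pp-v\|_W$. By (16) it is unique, $\|Rv\|_W\le2\|v\|_W$, and $RPp=p$. Define the filtered function

$$v^\star=v+(I-P)Rv.$$

Orient each face by a normal $n$ pointing from the side $-$ to the side $+$, and let $\{\cdot\}$ denote the average of the two traces. Fix $\alpha>0$. The scheme is $u_h(0)=Pu(0)$ and, for all vector-valued $v\in V_h$,

$$(\partial_tu_h,v)=\sum_{K,i}(f_i(u_h^\star),\partial_iv)_K+\sum_F\int_F\Big(\sum_in_i\{f_i(u_h^\star)\}-\frac\alpha2[u_h^\star]\Big)\cdot[v].\tag{17}$$

This is a conservative scheme of the $P_NP_M$ type introduced in [9]. See [10] for stabilization by limiting in one dimension and [22] for a recent spectral element version. Here stability follows from the patch size. The energy argument uses the symmetrized test function of Zhang and Shu [23].

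**Theorem 5.1.** *Let $u\in C^{2k+2}(\Omega\times[0,T])$ solve (15), and let $d<4k$, which always holds for $d\le3$. On every $\sigma$-regular mesh with $h$ small, the solution of (17) exists on $[0,T]$ and*

$$\max_{0\le t\le T}\|u-u_h^\star\|\le Ch^{2k+1}.$$

*Proof.* Put $|||w|||^2=h^d\sum_K\|w\|_{L^\infty(K)}^2$. This norm controls $\|w\|$ and $h^{1/2}$ times the $L^2$ norm of the traces. On $V_h$ it is equivalent to $\|\cdot\|$. Split the error as

$$e=u-u_h^\star=\xi+\zeta,\qquad\xi=Pu-u_h,\qquad\zeta=(I-P)(u-RPu)+(I-P)R\xi.$$

On a patch, $u-RPu=r-RPr$, where $r$ is the remainder of the Taylor expansion of degree $2k+1$. We have $|r|\le C\ell^{2k+2}$ and $|\nabla^{k+1}r|\le C\ell^{k+1}$. With (16) this gives

$$\zeta\perp V_h,\qquad|||\zeta|||\le Ch^{1/2}\left(h^{2k+1}+\|\xi\|\right).\tag{18}$$

We work on the maximal time interval on which $\|e\|_{L^\infty}\le h$. Write $A_i=f_i'(u)$, $A_n=\sum_in_iA_i$ and $S=S(u)$. Linearizing about $u$ gives $(\xi_t,v)=b(e,v)+N(v)$, where

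$$b(e,v)=\sum_{K,i}(A_ie,\partial_iv)_K+\sum_F\int_F\Big(A_n\{e\}-\frac\alpha2[e]\Big)\cdot[v]$$

and

$$|N(v)|\le Ch^{-1}\|e\|_{L^\infty}|||e|||\,\|v\|\le C|||e|||\,\|v\|.$$

Take $v=P(S\xi)$ and let $\mathcal D=\sum_F\|[\xi]\|_F^2$. Integration by parts and the symmetry of $SA_i$ give $b(\xi,S\xi)\le-c\mathcal D+C\|\xi\|^2$. Since $S$ is Lipschitz, $w=S\xi-v$ satisfies

$$\|w\|_K+h\|\nabla w\|_K+h^{1/2}\|w\|_{\partial K}\le Ch\|\xi\|_K.$$

Hence $|b(\xi,w)|\le C\|\xi\|^2$ and $\sum_F\|[v]\|_F^2\le C\mathcal D+Ch\|\xi\|^2$.

In the volume term of $b(\zeta,v)$, orthogonality lets us subtract the element mean of $A_i$. Therefore

$$|b(\zeta,v)|\le C|||\zeta|||\left(\|\xi\|+h^{-1/2}\mathcal D^{1/2}\right).$$

Since $(\xi_t,v)=(\xi_t,S\xi)$, Young's inequality and (18) give

$$\frac d{dt}(S\xi,\xi)\le C\|\xi\|^2+Ch^{-1}|||\zeta|||^2\le C\|\xi\|^2+Ch^{4k+2}.$$

As $\xi(0)=0$, Gronwall's inequality yields $|||e|||\le Ch^{2k+1}$. Then $\|e\|_{L^\infty}\le Ch^{2k+1-d/2}=o(h)$. This bound also holds initially by (18), so by continuity the maximal interval is all of $[0,T]$. □

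# 6 A note on computation

For every $z$, the functions $p_\alpha$ are trigonometric polynomials of degree less than $s$. Calibration therefore needs one DG solve for each element of a fixed basis of that space. The number of solves does not depend on $h$, and the resulting filter serves all initial data for the given mesh, velocity and final time. Each output point requires a least squares problem with $\binom{s-1+d}{d}$ unknowns.

On transversal meshes the support is $O(h^{-1/(2k+2)})$ elements across. For cubic elements, refining the mesh by a factor of $256$ doubles this number. We have not estimated the constant $C_0$ or carried out numerical experiments.

The scheme (17) keeps the unknowns and the mass matrix of the degree $k$ method. Applying $R$ requires a fixed number of moments on each patch, so the additional work per element is bounded independently of $h$.

# 7 Conclusions and Future Work

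For the upwind DG method, the compact SIAC theory cannot be extended to general triangulations by any redesign of the kernel. On transversal meshes, a stable post-processor of order $2k+1$ needs a support of size $h^{(2k+1)/(2k+2)}$ and information about the mesh upstream. These two resources are also sufficient. Used inside the flux, a filter of the same size gives order $2k+1$ for nonlinear systems without calibration.

Our results concern semi-discrete schemes, periodic domains and smooth solutions. The lower bounds are worst-case statements in two dimensions, and particular meshes may behave better. Without transversality, the smallest support that allows order $2k+1$ lies between the orders $\ell$ and $h^{1/2}$ for sufficiently smooth data, and we have not determined it. Physical boundaries and graded meshes are also left open.

# A Completing the proof of Lemma 4.2

By linearity it suffices to treat $g=e^{i\xi y}$ with $\xi\in2\pi\mathbb Z$ and $|\xi|\le2\pi(k+1)$. We say that a function has *phase* $\kappa$ if a shift by $h$ in $y$ multiplies it by $e^{i\kappa}$.

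### Step 1: The steady scheme in one column

Let $V$ be the space of piecewise polynomials of degree at most $k$ in $y$ with knots $jh$, and let $P_0$ be the $L^2$ projection onto it. Let $P_\theta$ be the corresponding projection for the knots $(j+\theta_j)h$.

Given an inflow trace in $V$, the steady scheme in a column is solved uniquely through four successive layers of triangles. By scaling, the solution and its outflow trace depend locally and boundedly on the inflow trace and on $h$ times any source term. Constants are reproduced.

Without a source the outflow is explicit, as observed by Richter [20]. On a triangle with one inflow edge, the solution is the inflow polynomial extended constantly in $x$. On a triangle with two inflow edges, testing with $\mathbb P^k(y)$ shows that the outflow is the $L^2$ projection of the inflow. The column map is therefore $M_\theta=P_0P_\theta$ on $V$. It is symmetric, and $0\le M_\theta\le I$.

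Define the scaled jumps $(Jv)_j=\left(h^i[v^{(i)}](jh)\right)_{i=0}^k$. Define the symmetric matrix $G(\theta,\theta')$ by letting $G(\theta,\theta')\mathbf a\cdot\mathbf a$ be the squared distance in $L^2(\theta-1,\theta')$ from $\mathbf 1_{t>0}\sum_ia_it^i/i!$ to $\mathbb P^k$. This matrix is smooth and positive definite on $(0,1)^2$, and $|G(\theta,\theta')|\le C\theta'$. Since $((I-M_\theta)v,v)=\|(I-P_\theta)v\|^2$,

$$M_\theta=I-J^*\operatorname{diag}\big(G(\theta_{j-1},\theta_j)\big)J,\tag{19}$$

where sequences carry the inner product $h\sum_j$.

### Step 2: The symbol and the choice of $\theta_0$

Let $\theta$ be constant. A function in $V$ of phase $\kappa$ has the form $v((j+t)h)=e^{ij\kappa}p(t)$, and we identify it with $p\in\mathbb P^k\subset L^2(0,1)$. Then

$$J(\kappa)p=\left(p^{(i)}(0)-e^{-i\kappa}p^{(i)}(1)\right)_{i=0}^k,\qquad M(\kappa)=I-J(\kappa)^*G(\theta,\theta)J(\kappa).$$

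In the basis $t^i/i!$, the matrix $J(\kappa)$ is triangular with diagonal entries $1-e^{-i\kappa}$. The kernel of $J(0)$ consists of the constants. Thus, for small $\kappa$, $M(\kappa)$ has a simple analytic top eigenvalue $\lambda(\kappa)$, with an analytic unit eigenvector $\mathbf e(\kappa)=1+O(\kappa)$. Its other eigenvalues lie in $[0,1-c]$.

The determinant of $I-M(\kappa)$ is a positive smooth function of $\theta$ times $|1-e^{-i\kappa}|^{2k+2}$. Also $1-\lambda=GJ\mathbf e\cdot\overline{J\mathbf e}$. It follows that

$$1-\lambda(\kappa)=\mathfrak c(\theta)\kappa^{2k+2}(1+O(\kappa)),\qquad J(\kappa)\mathbf e(\kappa)=(i\kappa)^{k+1}(\mathbf p+O(\kappa)),\tag{20}$$

for a smooth function $\mathfrak c>0$ and a vector $\mathbf p=\mathbf p(\theta)$.

Put $G'=\frac d{d\theta}G(\theta,\theta)$. Differentiating the simple eigenvalue in $\theta$ gives

$$\mathfrak c'(\theta)=G'\mathbf p\cdot\bar{\mathbf p}.\tag{21}$$

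Since $G(\theta,\theta)\le C\theta\,G(\frac12,\frac12)$, the minimum principle for eigenvalues gives $0<\mathfrak c(\theta)\le C\theta$. Hence $\mathfrak c$ is not constant. We fix $\theta_0$ with $\mathfrak c'(\theta_0)\ne0$. From now on $M,\lambda,\mathbf e,\mathbf p$ and $G'$ refer to $\theta_0$.

### Step 3: The time-dependent solution on the uniform mesh

We separate the physical mode from the damped modes, as in the Fourier analysis of [11]. The solution $u_h^0$ on $\mathcal T^0$ is $h$-periodic in $x$ and has phase $h\xi$. On such functions, $h\mathcal L$ is a matrix $\mathcal A(h\xi)$ of fixed size that depends analytically on the phase.

By (2), the eigenvalues of $\mathcal A(0)$ have nonnegative real part. If the real part is zero, (2) and (6) show that the eigenfunction is a single periodic polynomial, and hence constant. There is no Jordan block, because the semigroup is bounded. So zero is a simple eigenvalue and all others have positive real part.

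Split $Pg=b+\tilde b$ accordingly, with $\mathcal Lb=\mu b$ for the perturbed simple eigenvalue. Consistency gives $\|h\mathcal LPg\|\le Ch^{k+1}$, and $h\mathcal L$ has a bounded inverse on the complementary invariant subspace. Therefore

$$\|\tilde b\|+\|b-g\|_{L^\infty}\le Ch^{k+1},\qquad u_h^0(t)=e^{-\mu t}b+e^{-t\mathcal L}\tilde b,\qquad\|e^{-t\mathcal L}\tilde b\|\le Ce^{-ct/h}.$$

By (3), $(u_h^0(t),g)=1+O(h^{2k+1})$ for $1\le t\le2$. Hence $e^{-\mu\tau}=1+O(h^{2k+1})$ for all $\tau\in[0,1]$, and so $|\mu|\le Ch^{2k+1}$. In particular

$$\|Q^0g-b\|\le Ch^{2k+1},\qquad\|Q^0g-g\|\le Ch^{k+1}.$$

Let $w\in V$ be the upwind trace of $b$ on the lines $x\in h\mathbb Z$. Since $b$ solves the steady scheme with source $\mu b$, Step 1 gives

$$\|w-Mw\|\le Ch^{2k+2}.\tag{22}$$

Thus $w=(1+O(h))\mathbf e(h\xi)+O(h^{2k+2})$. By (20), $w_n=M^nw$ has the same form for $0\le n\le C/h$, and

$$J(h\xi)w_n=(ih\xi)^{k+1}\mathbf p+O(h^{k+2}).\tag{23}$$

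### Step 4: Reduction to steady solutions

Lift the problem to a torus whose $x$-period is a fixed integer larger than $T+12a$. Lemma 3.3 holds there with the same proof. Choose $x_0,x_1\in h\mathbb Z$ within $h$ of $4a$ and $T+4a$, respectively.

Let $Z^\epsilon$ be the steady solution on $\mathcal T^\epsilon$ in $-x_0<x<x_1$ with inflow trace $w$. It is bounded in $L^2$, because the column maps are contractions. By (22), $\|w_n-w\|\le Ch^{2k+1}$. Hence $Z^0-b$ has $L^2$ norm $O(h^{2k+1})$.

Consider

$$\zeta(t)=\mathbf 1_{(-x_0,x_1)}\left(u_h^\epsilon(t)-Z^\epsilon\right)-\mathbf 1_{(-x_0,x_0)}e^{-t\mathcal L}\tilde b,$$

where the last term is computed on $\mathcal T^0$. The two meshes agree near $[-x_0,x_0]$, and $Z^\epsilon=Z^0$ on that interval. So $\zeta(0)=b-Z^0$ there, and $\zeta(0)$ is bounded in $L^2$ elsewhere.

The function $\zeta$ solves the scheme on $\mathcal T^\epsilon$ with a source of norm $O(h^{-1})$, supported in the columns next to $-x_0$, $x_0$ and $x_1$. The part next to $x_0$ carries the additional factor $e^{-ct/h}$.

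At time $t$, the backward characteristics from $O$ fill $\{|x-t|<a\}$. They stay at distance at least $a$ from $-x_0$ and $x_1$, and also from $x_0$ while $t\le a$. In Lemma 3.3, all source terms and the distant initial data therefore contribute less than any power of $h$. We get $\|\zeta(T)\|_O\le Ch^{2k+1}$, and hence

$$\|(Q^\epsilon g-Q^0g)-(Z^\epsilon-Z^0)\|_O\le Ch^{2k+1}.$$

This difference is $R_2g$. It remains to show that $Z^\epsilon-Z^0=Eg+O(\epsilon^2\delta)$ uniformly on $O$.

### Step 5: The effect of the modulation

Number the columns starting from $-x_0$, and let $\mathcal N$ be the set of perturbed ones. Then $\#\mathcal N\asymp1/h$. In these columns the matrix in (19) equals $G(\theta_0,\theta_0)+\Gamma(\nu jh)$, where

$$\Gamma(t)=G\big(\theta_0+\epsilon\phi(t-\nu h),\theta_0+\epsilon\phi(t)\big)-G(\theta_0,\theta_0).$$

Since $\nu h\le\epsilon$, we have $\Gamma=\epsilon\phi\,G'+O(\epsilon^2)$ in $C^{k+4}$.

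Let $\eta_n$ be the inflow trace of $Z^\epsilon-Z^0$ in column $n$. Expand $\Gamma$ in a Fourier series. Then $\eta_n=\sum_{m\in\mathbb Z}\eta_n(m)$, where $\eta_n(m)$ has phase $\kappa_m=h(\xi+m\nu)$ and is defined by $\eta_0(m)=0$ and

$$\eta_{n+1}(m)=M(\kappa_m)\eta_n(m)-J(\kappa_m)^*f_n(m),\tag{24}$$

$$f_n(m)=\mathbf 1_{\mathcal N}(n)\Big(\hat\Gamma(m)J(\kappa_0)w_n+\sum_{m'}\hat\Gamma(m-m')J(\kappa_{m'})\eta_n(m')\Big).$$

For every phase, $|M\eta|^2\le|\eta|^2-c|J\eta|^2$ and $JM=(I-JJ^*G)J$. Squaring (24) and using Young's inequality gives

$$|\eta_{n+1}(m)|^2+c|J\eta_n(m)|^2\le|\eta_n(m)|^2+C|f_n(m)|^2.$$

Introduce the norm $|f|_*^2=\sum_m(1+|m|)^{2k+4}|f(m)|^2$. In this norm, convolution with $\hat\Gamma$ is bounded by $C\|\Gamma\|_{C^{k+4}}\le C\epsilon$. Summing over $m$ and $n$, and using (23), we obtain

$$\sum_n|J\eta_n|_*^2\le C\sum_n|f_n|_*^2\le C\epsilon^2\Big(h^{2k+1}+\sum_n|J\eta_n|_*^2\Big).$$

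For small $\epsilon$ the last sum is absorbed. The Cauchy–Schwarz inequality then gives $\sum_n|J\eta_n|_*\le C\epsilon h^k$. Since $h\le\epsilon$, it follows that

$$f_n(m)=\mathbf 1_{\mathcal N}(n)\,\epsilon\hat\phi(m)(ih\xi)^{k+1}G'\mathbf p+r_n(m),\qquad\sum_n|r_n|_*\le C\epsilon^2h^k.\tag{25}$$

Let column $n$ meet $O$. Then

$$\eta_n(m)=-\sum_{n'\in\mathcal N}M(\kappa_m)^{n-1-n'}J(\kappa_m)^*f_{n'}(m),$$

and every exponent $q=n-1-n'$ lies between $c/h$ and $C/h$. For small $\kappa$,

$$M(\kappa)^qJ(\kappa)^*\mathbf a=\lambda^q\left(\mathbf a\cdot\overline{J\mathbf e}\right)\mathbf e+O(e^{-c/h})|\mathbf a|.\tag{26}$$

By (20), $|M(\kappa)^qJ(\kappa)^*|\le C|\kappa|^{k+1}+Ce^{-c/h}$. This bound also holds when $\kappa$ is not small, since the left side is bounded. At $\kappa=\kappa_m$ it is at most $C(h\nu)^{k+1}(1+|m|)^{k+1}$. By the Cauchy–Schwarz inequality in $m$, the remainders in (25) contribute at most

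$$C(h\nu)^{k+1}\sum_{n'}|r_{n'}|_*\le C\epsilon^2\delta$$

to $\|\eta_n\|_{L^\infty}$.

The main term in (25) involves only $m=\pm1$. For these indices,

$$\kappa_m=mh\nu(1+O(\epsilon)),\qquad\lambda(\kappa_m)^q=1+O\left((\ell\nu)^{2k+2}\right)=1+O(\epsilon).$$

By (20), (21) and (26), the main term contributes

$$-\#\mathcal N\,\epsilon\,\mathfrak c'(\theta_0)(ih\xi)^{k+1}\sum_{m=\pm1}\hat\phi(m)(-imh\nu)^{k+1}e^{i(\xi+m\nu)y}+O(\epsilon^2\delta).$$

Since $\phi^{(k+1)}=\cos$, this equals $Eg+O(\epsilon^2\delta)$ with

$$\gamma=(-1)^k\,h\,\#\mathcal N\,\mathfrak c'(\theta_0).$$

Finally, the solution inside a column depends locally and boundedly on $\eta_n$ and reproduces constants. The function $Eg$ varies by $O(h\nu\,\epsilon\delta)=O(\epsilon^2\delta)$ over distances $O(h)$. Hence $Z^\epsilon-Z^0=Eg+O(\epsilon^2\delta)$ throughout $O$. □
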